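\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Counting Well-Rounded Sublattices in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We count the well-rounded sublattices of index at most~$X$ in a
  Euclidean lattice~$L$ of rank $n\geqslant 3$.  When~$L$ is
  arithmetic, their number is asymptotic to $cX^{n-2+2/n}$, with an
  explicit $c>0$ and a power saving in the error.  The well-rounded
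  zeta function of~$L$ therefore continues past a simple pole at
  $n-2+2/n$.  When~$L$ is not arithmetic, the growth exponent is at
  most $n-3+3/n$.  We identify the lattices that attain this value,
  and show that for all the others the exponent is at most $n-3+2/n$.
  Thus the zeta function detects arithmeticity in every rank, as it
  was known to do in the plane.
\end{abstract}

\section{Introduction}

\subsection{The Cubic Lattice}

The main features of the problem already appear for $L=\Z^3$ with the
form $x^2+y^2+z^2$.  A lattice is \emph{well rounded} when its
shortest non-zero vectors span the ambient space.  There are on the
order of~$X^3$ sublattices of~$\Z^3$ of index at most~$X$.  How many
of them are well rounded?

A well-rounded lattice of rank three has a basis $b_1,b_2,b_3$ of
shortest vectors, so we are looking for triples of integer points on a
common sphere.  A triple qualifies if the cosines of its three angles
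lie in a certain polytope around the origin.  The sphere of
radius~$\sqrt k$ carries about~$\sqrt k$ integer points on average.
The spheres of radius up to~$T$ should then supply about
$\sum_{k\leqslant T^2}k^{3/2}\asymp T^5$ triples, and these span
lattices of index about~$T^3$.  This suggests the answer $X^{5/3}$,
which we will confirm.

Now change the form to $x^2+y^2+\sqrt2\,z^2$.  Two integer vectors
have the same length only if they agree in both $x^2+y^2$ and~$z^2$.
One equation has become two, and the exponent drops from $5/3$ to~$1$.
We will see that no lattice of rank three has an exponent strictly
between these values.

\subsection{The General Case}

Let $L=\Z^n$, with lengths measured by a positive definite real
quadratic form~$Q$.  We call~$L$ \emph{arithmetic} if~$Q$ is a real
multiple of a rational form.  Let $a_L(m)$ be the number of
well-rounded sublattices of index~$m$, and put
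\[
N_L(X)=\sum_{m\leqslant X}a_L(m), \qquad
\zeta_L(s)=\sum_{m\geqslant1}a_L(m)\,m^{-s}.
\]
The series~$\zeta_L$ is the \emph{well-rounded zeta function}.  We
write $s_0(L)$ for its abscissa of convergence.  Geometrically,
$a_L(m)$ counts the images of~$L$ under the $m$-th Hecke
correspondence that land on the well-rounded retract.

For every $n\geqslant3$, we prove
\[
\begin{array}{ll}
  s_0(L)=n-2+2/n & \quad\text{if $L$ is arithmetic,}\\[2pt]
  s_0(L)=n-3+3/n & \quad\text{if $L$ is nearly arithmetic,}\\[2pt]
  s_0(L)\leqslant n-3+2/n & \quad\text{otherwise.}
\end{array}
\]
Up to finite index, a nearly arithmetic lattice is an orthogonal sum
of an arithmetic lattice and a lattice of rank one, with one extra
family when $n=3$ (Definition~\ref{defnearly}).  The first line comes
with an asymptotic formula for~$N_L(X)$ and a continuation
of~$\zeta_L$ beyond its pole (Theorem~\ref{thmarith}).  The other two
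lines are Theorem~\ref{thmgap}.  The bound in the third line is
attained for each $n\geqslant4$.  We do not determine $s_0(L)$ for
every lattice in that class.

Section~\ref{sec:back} translates the problem into a count of integer
matrices whose rows have equal length.  Section~\ref{sec:equal}
carries out this count for integral~$Q$.  The idea is to give the
common squared length a coordinate~$k$ of its own.  Over each~$k$ the
rows can be chosen independently, so the count is an $n$-th moment of
representation numbers.  The Hausdorff--Young inequality controls this
moment by a theta function of one variable, and the resulting series
converges exactly when $(n-2)^2>0$.  Section~\ref{sec:arith} deduces
the asymptotic formula.  Section~\ref{sec:nonarith} treats the other
lattices, where a pencil of rational forms takes the place of~$Q$.
Section~\ref{sec:ex} gives examples.

\subsection{Related Work}

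Fukshansky studied $\zeta_L$ for the square lattice~\cite{Fuk}.
K\"uhnlein showed that, in the plane, its behavior at $s=1$ separates
the arithmetic lattices from the rest~\cite{Kuh}.  Baake, Scharlau,
and Zeiner obtained the asymptotics for planar lattices~\cite{BSZ}.
There $N_L(X)$ has order $X\log X$ in the arithmetic case and is
$O(X)$ otherwise.  The survey of Fukshansky, Hollanti, and Njah Nchiwo
lists the analytic behavior of~$\zeta_L$ in higher rank as an open
problem \cite[\S4]{FHN}.  We know of no published determination of
$s_0(\Z^n)$ for any $n\geqslant3$.

The polytopes we use are cells of the well-rounded
retract~\cite{Ash}.  The possible positions of a set of minimal
vectors inside a lattice are studied in~\cite{Mar}.

Our system has $n-1$ quadratic equations in $n^2$ unknowns, too few
unknowns for Birch's theorem~\cite{Bir}.  Mean squares of
representation numbers are evaluated in \cite{Mul} and~\cite{CKO}, in
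the latter by the circle method.  Treating the singular series as a
limit-periodic function is an established technique; see~\cite{Bru}.
The one deep result we quote is Vermeulen's dimension growth theorem
for affine varieties~\cite{Ver}, which builds on the determinant
method of Bombieri, Pila, Heath-Brown, and Salberger.  It enters only
in Section~\ref{subsec:fiber}, and only for $n\geqslant4$.


\section{Background on Frames and Cells}
\label{sec:back}

From now on $n\geqslant3$.  Vectors are rows, $e_1,\dots,e_n$ is the
standard basis, and $|x|$ is the standard norm.  For a symmetric
matrix~$Z$, write $Z[x]=xZx^t$.  Let $Q(x)=A[x]$ and $\Delta=\det A$.
Let~$\gamma_n$ be Hermite's constant.  Implied constants may depend
on~$Q$, and on~$\eps$ where it appears in an exponent.  Put
\[
D=n^2-2n+2, \qquad \alpha=D/n=n-2+2/n.
\]

Let~$E$ be the affine space of real symmetric $n\times n$ matrices
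with ones on the diagonal, with measure $dZ=\prod_{i<j}dZ_{ij}$.
Let~$E^+$ be its positive definite part.  An invertible matrix~$B$
with rows $b_1,\dots,b_n$ has a \emph{shape} $Z(B)\in E^+$, with
entries $b_iAb_j^t/\sqrt{Q(b_i)Q(b_j)}$.

\begin{definition}
  A \emph{frame} of a well-rounded sublattice $M\subseteq L$ is a
  matrix~$B$ whose rows are~$n$ independent minimal vectors of~$M$.
  Its \emph{type} is the lattice $\Lambda=MB^{-1}\supseteq\Z^n$.  For
  any lattice $\Lambda\supseteq\Z^n$, put $h_\Lambda=[\Lambda:\Z^n]$
  and
  \[
  C_\Lambda=\{Z\in E\mid Z[x]\geqslant1\text{ for all }
  x\in\Lambda-\{0\}\}.
  \]
\end{definition}

The following facts are standard.  We include their short proof.

\begin{proposition}
  Only finitely many $C_\Lambda$ are non-empty, and each of these is a
  compact convex polytope in~$E^+$.  For $Z\in C_\Lambda$ outside
  finitely many hyperplanes of~$E$, the only $x\in\Lambda$ with
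  $Z[x]=1$ are the~$\pm e_i$.  The polytope $C_{\Z^n}$ contains every
  $Z\in E$ whose eigenvalues are all at least~$1/2$.
\end{proposition}

\begin{proof}
  Let $Z\in C_\Lambda$.  It is positive semidefinite, since it is
  non-negative on~$\Q^n$.  It is definite, since otherwise the convex
  set $Z[x]<1$ would have infinite volume, contrary to Minkowski's
  theorem.  The inequalities of Hermite and Hadamard give
  $\gamma_n^{-n}h_\Lambda^2\leqslant\det Z\leqslant1$.  This
  bounds~$h_\Lambda$, and leaves finitely many~$\Lambda$.  As~$Z$ has
  trace~$n$, its eigenvalues are at least $\eta=\gamma_n^{-n}n^{1-n}$.
  In particular, $C_\Lambda$ is compact.

  Let~$P$ be the polyhedron in~$E$ cut out by the finitely many
  inequalities with $|x|^2\leqslant2/\eta$.  The remaining
  inequalities hold strictly on the open set where all eigenvalues
  exceed~$\eta/2$.  So~$C_\Lambda$ is open and closed in the convex
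  set~$P$, and equals~$P$.  The affine function
  $Z[x]=|x|^2+2\sum_{i<j}x_ix_jZ_{ij}$ is identically~$1$ on~$E$ only
  for $x=\pm e_i$, which gives the second assertion.  The third holds
  because every other non-zero $x\in\Z^n$ has $|x|^2\geqslant2$.
\end{proof}

If all the rows of~$B$ have $Q(b_i)=k$, then $Q(xB)=k\,Z(B)[x]$.
Hence an invertible~$B$ is a frame of type~$\Lambda$ if and only if
\begin{equation} \label{frame}
  \Lambda B\subseteq\Z^n,\qquad Q(b_1)=\dots=Q(b_n),\qquad
  Z(B)\in C_\Lambda.
\end{equation}
The sublattice is then $M=\Lambda B$, of index $|\det B|/h_\Lambda$.
The number of frames of~$M$ is bounded in terms of~$n$.  It equals
$2^nn!$ when~$M$ has exactly~$2n$ minimal vectors.


\section{Vectors of Equal Length}
\label{sec:equal}

\subsection{Statement of Results}

In this section $Q$ has integer coefficients.  Let~$V$ be the manifold
of real matrices with $Q(b_1)=\dots=Q(b_n)>0$.  Define the
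measure~$\mu_u$ on the ellipsoid $Q(x)=u$ by $dx=d\mu_u\,du$, and give~$V$
the measure
\[
d\nu=d\mu_u(b_1)\cdots d\mu_u(b_n)\,du.
\]
Let~$\mathcal B$ be a union of residue classes of integer matrices
modulo some $h\geqslant1$.  Put
\begin{equation} \label{sigma}
  \sigma(\mathcal B)=\lim_q\;
  \frac{\#\{B\in\mathcal B\bmod q\mid
    Q(b_1)\equiv\dots\equiv Q(b_n)\bmod q\}}{q^{\,n^2-n+1}},
\end{equation}
where~$q$ runs through the multiples of~$h$, ordered by divisibility.

\begin{theorem} \label{thmequal}
  The limit~\eqref{sigma} exists, and it is at least~$1$
  when~$\mathcal B$ consists of all integer matrices.  There are
  $\delta_0>0$ and an integer~$m_0$, depending only on~$n$, such that
  \[
  \sum_{B\in\mathcal B\cap V}w(B/T)
  =\sigma(\mathcal B)\,T^D\int_Vw\,d\nu
  +O\bigl(\|w\|_{C^{m_0}}T^{D-\delta_0}\bigr)
  \]
  for all $T\geqslant1$ and all smooth~$w$ supported in a fixed
  compact subset of $(\R^n-\{0\})^n$.  The implied constant depends
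  on~$Q$, $h$, and the compact set.
\end{theorem}

Sections~\ref{subsec:theta} and~\ref{subsec:model} deal with one row.
Section~\ref{subsec:equalpf} puts the rows together.  We use the
notation $e(x)=e^{2\pi ix}$ and
\[
p=\frac n{n-1},\qquad
\kappa=\frac n2-\frac2p=\frac{(n-2)^2}{2n},\qquad
m=n+4,\qquad R=T^{1/(2n)}.
\]
Note that $np/2=2+p\kappa>2$ and $n-2/p=\alpha$.  We may assume~$T$ is
large.

\subsection{A Theta Function} \label{subsec:theta}

Fix $b\in\Z^n$.  Let~$f$ be smooth, supported in a fixed compact
subset of $\R^n-\{0\}$, with $\|f\|_{C^m}\leqslant1$.  Define
\[
r(k)=\sum_{\substack{x\equiv b\ (h)\\ Q(x)=k}}f(x/T),\qquad
\theta(\xi)=\sum_kr(k)\,e(k\xi).
\]
Write $\xi=a/q+t/T^2$ with $\gcd(a,q)=1$.  Poisson summation on each
residue class mod~$hq$ gives
\begin{equation} \label{poisson}
  \theta(\xi)=T^n\sum_{c\in\Z^n}S(a/q;c)\,I\Bigl(t;\frac{Tc}{hq}\Bigr),
\end{equation}
where
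\begin{align*}
  S(a/q;c)&=(hq)^{-n}\sum_{\substack{x\bmod hq\\ x\equiv b\ (h)}}
  e\Bigl(\frac{aQ(x)}q+\frac{c\cdot x}{hq}\Bigr),\\
  I(t;y)&=\int_{\R^n}f(x)\,e\bigl(tQ(x)-y\cdot x\bigr)\,dx.
\end{align*}
We abbreviate $S(a/q)=S(a/q;0)$ and $I(t)=I(t;0)$.

We need the usual estimates for these two factors.  Substitute
$x=b+hy$ in the Gauss sum and take the square of its absolute value.
The result is at most~$q^n$ times the number of $z\bmod q$ with
$2h^2zA\equiv0$, and that number is at most $\det(2h^2A)$.  Therefore
\begin{equation} \label{gauss}
  S(a/q;c)\ll q^{-n/2}.
\end{equation}
The Fourier transform of $e(tQ(x))$ has constant absolute value
$\asymp|t|^{-n/2}$, and $\|\widehat f\|_1\ll1$.  So
$I(t;y)\ll(1+|t|)^{-n/2}$, uniformly in~$y$.  Integration by parts
gives, for a suitable constant~$C$,
\begin{equation} \label{parts}
  I(t;y)\ll|y|^{-m}\quad\text{if }|y|\geqslant C(1+|t|),\qquad
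  I(t)\ll(1+|t|)^{-m}.
\end{equation}
The second bound uses that~$f$ vanishes near the origin.

By Dirichlet's theorem, every~$\xi$ can be written as above with
$q\leqslant T$ and $|t|\leqslant T/q$.  The first bound
of~\eqref{parts} then applies to all but $O(1)$ of the terms
in~\eqref{poisson}.  In those terms the integrals add up to
$O((T/q)^{-m})=O((1+|t|)^{-m})$.  Hence
\begin{equation} \label{weyl}
  \theta(\xi)\ll T^nq^{-n/2}(1+|t|)^{-n/2}.
\end{equation}

\subsection{A Model for the Representation Numbers}
\label{subsec:model}

Put $J(u)=\int f\,d\mu_u$, so that $I(t)=\int J(u)e(tu)\,du$.  The
function~$J$ is supported in a fixed compact subset of $(0,\infty)$
and has bounded $C^m$ norm.  On the profinite
integers~$\widehat\Z$, define
\[
\rho_R(k)=\sum_{q\leqslant R}\ \sum_{a\in(\Z/q\Z)^\times}
S(a/q)\,e(-ak/q).
\]
The dual group of~$\widehat\Z$ is $\Q/\Z$, and~$p$ is the exponent
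conjugate to~$n$.  By~\eqref{gauss} and the Hausdorff--Young
inequality, these partial sums converge in $L^n(\widehat\Z)$ to a
function~$\rho$, with
\begin{equation} \label{rhotail}
  \|\rho-\rho_R\|_n\ll\Bigl(\sum_{q>R}q^{1-np/2}\Bigr)^{1/p}
  \ll R^{-\kappa}.
\end{equation}
Restrict the Haar probability measure of~$\widehat\Z^n$ to
$b+h\widehat\Z^n$ and push it forward by~$Q$.  The resulting measure
has the Fourier coefficients $S(a/q)$, so~$\rho$ is its density.

\begin{lemma}
  Let $r^*(k)=T^{n-2}\rho_R(k)J(k/T^2)$ for $k\in\Z$.  In
  $\ell^n(\Z)$ we have
  \[
  \|r\|_n\ll T^\alpha,\qquad \|r-r^*\|_n\ll T^\alpha R^{-\kappa}.
  \]
\end{lemma}

\begin{proof}
  The $r^*(k)$ are the Fourier coefficients of the periodic function
  \[
  \theta^*(\xi)=T^n\sum_{a/q\in\Q,\ q\leqslant R}
  S(a/q)\,I\bigl(T^2(\xi-a/q)\bigr).
  \]
  By Hausdorff--Young, it is enough to prove the two bounds
  for~$\theta$ and $\theta-\theta^*$ in $L^p(\R/\Z)$.  The first
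  follows from~\eqref{weyl}:
  \[
  \int_0^1|\theta|^p\,d\xi\ll T^{np-2}\sum_qq^{1-np/2}
  \int_\R(1+|t|)^{-np/2}\,dt\ll T^{\alpha p}.
  \]

  The \emph{major arcs} are the intervals with $q\leqslant R$ and
  $|t|\leqslant R$.  They are disjoint.  Let~$\theta^\flat$ be
  $T^nS(a/q)I(t)$ on the major arc around $a/q$, and zero off the
  major arcs.  Off these arcs, the Dirichlet approximation has $q>R$
  or $|t|>R$.  Restricting the last display to these ranges gains a
  factor $R^{2-np/2}=R^{-p\kappa}$.  On a major arc,
  \eqref{parts} applies to every $c\ne0$, so
  $\theta-\theta^\flat\ll T^n(R/T)^m\ll T^{n-5}$.  Together these give
  $\|\theta-\theta^\flat\|_p\ll T^\alpha R^{-\kappa}$.

  Finally, $\theta^*-\theta^\flat$ is a sum of at most~$R^2$ tails,
  one for each fraction $a/q$ mod~$1$.  By~\eqref{parts}, each tail is
  $O(T^n(R+T^2d)^{-m})$, where~$d$ is the distance from~$\xi$ to $a/q$
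  in $\R/\Z$.  Thus $\|\theta^*-\theta^\flat\|_p\ll T^\alpha
  R^{3-m}\ll T^\alpha R^{-\kappa}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmequal}} \label{subsec:equalpf}

We may take~$\mathcal B$ to be a single residue class.  Each row then
lies in a fixed class mod~$h$.  A subscript~$i$ marks the objects
of Sections~\ref{subsec:theta} and~\ref{subsec:model} that belong to
the $i$-th row.

Average each~$\rho_i$ over the cosets of $q\widehat\Z$, multiply the
$n$ averages, and integrate over~$\widehat\Z$.  The result is the
quotient in~\eqref{sigma}.  The averages converge to~$\rho_i$
in~$L^n$, so by H\"older's inequality the limit exists and
\[
\sigma(\mathcal B)=\int_{\widehat\Z}\rho_1\cdots\rho_n.
\]
When $h=1$, all the~$\rho_i$ are the same probability density~$\rho$,
and $\int\rho^n\geqslant(\int\rho)^n=1$.

Suppose next that $w(B)=f_1(b_1)\cdots f_n(b_n)$ with
$\|f_i\|_{C^m}\leqslant1$.  The sum in the theorem is
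$\sum_kr_1(k)\cdots r_n(k)$.  By the Lemma and H\"older's inequality,
replacing each~$r_i$ by~$r_i^*$ changes it by $O(T^DR^{-\kappa})$.
Let $\Phi=J_1\cdots J_n$, so that $\int\Phi=\int_Vw\,d\nu$.  Expanding
the $\rho_{i,R}$ and using Poisson summation in~$k$, we find
\[
\sum_k\prod_ir_i^*(k)=T^D\sum_{\xi_1,\dots,\xi_n}\ \prod_iS_i(\xi_i)
\sum_{j\in\Z}\widehat\Phi\bigl(T^2(\xi_1+\dots+\xi_n+j)\bigr).
\]
Here each~$\xi_i$ runs over the fractions in $[0,1)$ with denominator
at most~$R$.  The terms with $\xi_1+\dots+\xi_n+j=0$ contribute
\[
T^D\int\Phi\cdot\int_{\widehat\Z}\prod_i\rho_{i,R}
=\sigma(\mathcal B)\,T^D\int_Vw\,d\nu+O(T^DR^{-\kappa}),
\]
by~\eqref{rhotail}.  In every other term,
$|\xi_1+\dots+\xi_n+j|\geqslant R^{-n}$.  There are at most $R^{2n}$
tuples, $|S_i|\leqslant1$, and $\widehat\Phi(y)\ll y^{-2}$.  So the
other terms contribute $O(T^{D-4}R^{4n})=O(T^{D-2})$.  This proves the
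theorem for products, with $\delta_0=\kappa/(2n)$.

For general~$w$, fix a smooth~$\chi$ with compact support in
$\R^n-\{0\}$, such that $\prod_i\chi(b_i)=1$ on the given compact set.
Expand~$w$ in a Fourier series on a large cube containing the support
of $\prod_i\chi(b_i)$, and multiply the series by $\prod_i\chi(b_i)$.
Each term is now a product of functions of the rows.  For the
frequency $c\in\Z^{n^2}$, the $C^m$ norms of the factors multiply to
$O((1+|c|)^{nm})$, while the coefficient is
$O(\|w\|_{C^{m_0}}(1+|c|)^{-m_0})$.  With $m_0=nm+n^2+1$, the error
terms can be summed over~$c$. \qed


\section{Arithmetic Lattices}
\label{sec:arith}

\subsection{Statement of Results}

Let~$L$ be arithmetic, and scale~$Q$ to have integer coefficients.
The integer matrices~$B$ with $\Lambda B\subseteq\Z^n$ form a
union~$\mathcal B_\Lambda$ of classes mod~$h_\Lambda$.  Write
$\sigma_\Lambda=\sigma(\mathcal B_\Lambda)$ and
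$\omega_n=\prod_{j=1}^n\pi^{j/2}/\Gamma(j/2)$.

\begin{theorem} \label{thmarith}
  Let~$L$ be arithmetic of rank $n\geqslant3$.  There is a $\delta>0$,
  depending only on~$n$, such that
  \[
  N_L(X)=c_L\,X^{\alpha}+O(X^{\alpha-\delta}),\qquad \alpha=n-2+2/n.
  \]
  The constant is positive, and is given by the finite sum
  \[
  c_L=\frac{2\omega_n\,\Delta^{1/n-1}}{2^nn!\,D}
  \sum_\Lambda h_\Lambda^\alpha\,\sigma_\Lambda
  \int_{C_\Lambda}(\det Z)^{-(\alpha+1)/2}\,dZ.
  \]
\end{theorem}

Since $\zeta_L(s)=s\int_1^\infty N_L(X)X^{-s-1}\,dX$, we obtain at
once the

\begin{corollary}
  We have $s_0(L)=\alpha$.  The function~$\zeta_L$ extends
  meromorphically to $\mathrm{Re}\,s>\alpha-\delta$.  Its only pole
  there is a simple pole at~$\alpha$, with residue $\alpha c_L$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thmarith}}

We first express~$\nu$ in terms of shapes.  The map $B\mapsto G=BAB^t$
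carries Lebesgue measure to
\[
\omega_n\Delta^{-n/2}(\det G)^{-1/2}\prod_{i\leqslant j}dG_{ij}.
\]
This is the classical Jacobian behind the Wishart distribution
\cite[\S2.1]{Mui}.  The diagonal entries of~$G$ are the $Q(b_i)$.
Fixing them all at~$u$ and writing $G=uZ$, we see that~$\nu$ is
carried to
\[
\omega_n\Delta^{-n/2}\,u^{D/2-1}(\det Z)^{-1/2}\,du\,dZ.
\]
Let $P\subset E^+$ be a compact convex polytope of any dimension.
Since $\Delta(\det B)^2=u^n\det Z$, integration in~$u$ gives
\begin{equation} \label{vol}
  \nu\{B\in V\mid Z(B)\in P,\ 0<|\det B|\leqslant y\}=v(P)\,y^\alpha,
\end{equation}
where
\[
v(P)=\frac{2\omega_n\Delta^{1/n-1}}D\int_P(\det Z)^{-(\alpha+1)/2}\,dZ.
\]

\begin{lemma}
  Let $P\subseteq C_\Lambda$ be a compact convex polytope.  The number
  of frames of type~$\Lambda$ with shape in~$P$ and index at most~$X$
  is
  \[
  h_\Lambda^\alpha\,\sigma_\Lambda\,v(P)\,X^\alpha+O(X^{\alpha-\delta}),
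  \]
  with an implied constant that may depend on~$P$.
\end{lemma}

\begin{proof}[Proof of Lemma]
  Put $T=X^{1/n}$ and $h=h_\Lambda$.  By~\eqref{frame}, the frames in
  question with index in $(X/2,X]$ are the $B\in\mathcal
  B_\Lambda\cap V$ for which $(Z(B),|\det(B/T)|)$ lies in
  $P\times(h/2,h]$.

  For small $\eta>0$, place the indicator function of this set between
  smooth functions $0\leqslant\phi^-\leqslant\phi^+\leqslant1$.  We
  can arrange that they have $C^{m_0}$ norms $O(\eta^{-m_0})$, are
  supported in a fixed compact subset~$K$ of $E^+\times(0,\infty)$,
  and differ on a set of measure $O(\eta)$.  The preimage of~$K$
  in~$V$ is compact.  Fix a smooth function $0\leqslant\psi\leqslant1$
  with compact support in $\mathrm{GL}_n(\R)$ that equals~$1$ on this
  preimage.  Apply Theorem~\ref{thmequal} to
  \[
  w^\pm(B)=\phi^\pm(Z(B),|\det B|)\,\psi(B).
  \]
  By~\eqref{vol}, the number of frames with index in $(X/2,X]$ is
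  \[
  (1-2^{-\alpha})\,h^\alpha\sigma_\Lambda v(P)X^\alpha
  +O\bigl(X^\alpha(\eta+\eta^{-m_0}T^{-\delta_0})\bigr).
  \]
  Take $\eta=T^{-\delta_0/(m_0+1)}$, and add up the estimates for
  $X,X/2,X/4,\dots$.  The frames of bounded index contribute $O(1)$.
  The Lemma follows, with $\delta=\delta_0/(n(m_0+1))$.
\end{proof}

Suppose a well-rounded sublattice has more than~$2n$ minimal vectors.
By the Proposition, the shapes of its frames lie in finitely many
hyperplane sections of the~$C_\Lambda$.  These sections have $v(P)=0$.
Hence such sublattices of index at most~$X$ have
$O(X^{\alpha-\delta})$ frames in all.  Every other well-rounded
sublattice has exactly $2^nn!$ frames.  Applying the Lemma with
$P=C_\Lambda$, summing over~$\Lambda$, and dividing by $2^nn!$ gives
the asymptotic formula.

Each term of~$c_L$ is non-negative.  The term $\Lambda=\Z^n$ is
positive, because $\sigma_{\Z^n}\geqslant1$ and $C_{\Z^n}$ contains a
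neighborhood of the identity in~$E$. \qed

\begin{remark}
  The Lemma also says how the well-rounded sublattices are distributed
  on the retract.  In the limit they lie on the cells of top
  dimension, with density proportional to $(\det Z)^{-(\alpha+1)/2}$
  on each one.  The lattice~$L$ affects only the relative masses of
  the cells, through the numbers~$\sigma_\Lambda$.
\end{remark}


\section{Non-Arithmetic Lattices}
\label{sec:nonarith}

\subsection{Statement of Results}

\begin{definition} \label{defnearly}
  A non-arithmetic lattice~$L$ is \emph{nearly arithmetic} if one of
  the following holds, where orthogonality refers to~$Q$.
  \begin{enumerate}
  \item[(i)] $\Q^n$ is the orthogonal sum of a line and a
    hyperplane~$U$, and $Q|_U$ is a real multiple of a rational form.
  \item[(ii)] $n=3$, and $\Q^3$ has an orthogonal basis.
  \end{enumerate}
\end{definition}

\begin{theorem} \label{thmgap}
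  Let~$L$ be non-arithmetic of rank $n\geqslant3$, and let $\eps>0$.
  \begin{enumerate}
  \item[(a)] If~$L$ is nearly arithmetic, then for large~$X$
    \[
    X^{n-3+3/n}\ll N_L(X)\ll X^{n-3+3/n+\eps}.
    \]
  \item[(b)] Otherwise, $N_L(X)\ll X^{n-3+2/n+\eps}$.
  \item[(c)] For each $n\geqslant4$ there is an~$L$ with
    $s_0(L)=n-3+2/n$.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  A lattice of rank $n\geqslant3$ is arithmetic if and only if
  $s_0(L)>n-3+3/n$.  The threshold cannot be lowered.
\end{corollary}

The upper bounds occupy Sections~\ref{subsec:pencil}
through~\ref{subsec:upper}.  The lower bounds are in
Section~\ref{subsec:lower}.

\subsection{A Pencil of Rational Forms} \label{subsec:pencil}

Write $Q=\sum_j\beta_jF_j$, where the~$F_j$ are linearly independent
rational forms and the real numbers~$\beta_j$ are linearly independent
over~$\Q$.  Let~$W$ be the $\Q$-span of the~$F_j$.  Since~$L$ is not
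arithmetic, $\dim W\geqslant2$.  If $x,x'\in\Z^n$ and $Q(x)=Q(x')$,
then $F(x)=F(x')$ for all $F\in W$.  Approximating the~$\beta_j$ by
rationals, we find a positive definite integral form $Q_1\in W$.

\begin{lemma}
  If condition~(i) fails, there is an integral $Q_2\in W$ such that
  \begin{equation} \label{ranktwo}
    \mathrm{rank}(Q_2-\lambda Q_1)\geqslant2
    \qquad\text{for all }\lambda\in\Q.
  \end{equation}
\end{lemma}

\begin{proof}
  Suppose not.  Then every non-zero class in $W/\Q Q_1$ contains a
  rational multiple of the square of a rational linear form.  If $\dim
  W=2$, it follows that $Q=\beta Q_1+\beta'\ell^2$ with~$\ell$
  rational.  The hyperplane $U=\ker\ell$ and its $Q_1$-orthogonal
  complement then satisfy~(i).  If $\dim W\geqslant3$, then~$W$
  contains $\ell_1^2$ and~$\ell_2^2$ for two independent integral
  linear forms.  Relative to~$Q_1$, the form $\ell_1^2-\ell_2^2$ has
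  one positive eigenvalue, one negative eigenvalue, and the
  eigenvalue~$0$ with multiplicity $n-2$.  So it
  satisfies~\eqref{ranktwo}.  Either case is a contradiction.
\end{proof}

Fix an integral $Q_2\in W$ that is not a multiple of~$Q_1$.  If~(i)
fails, choose it as in the Lemma.  For $T\geqslant2$, define
\[
r(k_1,k_2)=\#\{x\in\Z^n\mid 0<|x|\leqslant T,\ Q_1(x)=k_1,\
Q_2(x)=k_2\}.
\]
By Hermite's inequality, there is a $T\asymp X^{1/n}$ that bounds the
minimal vectors of all sublattices of index at most~$X$.  A frame and
its type determine the sublattice, and there are finitely many types.
Therefore
\begin{equation} \label{moment}
  N_L(X)\ll\sum_{k_1,k_2}r(k_1,k_2)^n.
\end{equation}

We will use the \emph{divisor bound} in the following form.  Fix a
finitely generated additive subgroup~$\mathfrak a$ of a number field.
Uniformly in $y\ne0$, there are $O(T^\eps)$ factorizations $y=ds$ with
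$d,s\in\mathfrak a$ having all their conjugates $O(T)$.  Indeed, after
clearing denominators, $(d)$ is one of the $O(T^\eps)$ ideal divisors
of~$(y)$.  Two admissible generators of the same ideal differ by a
unit whose conjugates are at most $T^{O(1)}$, and there are $O(T^\eps)$
such units.

\subsection{Points on One Fiber} \label{subsec:fiber}

Here is the result we need from~\cite{Ver}.

\begin{theorem}[Vermeulen] \label{thmver}
  Let $Y\subset\mathbb A^n$ be a geometrically irreducible variety
  over~$\Q$, of dimension $j\geqslant2$ and degree $d\geqslant4$.
  Suppose~$Y$ is not the preimage of a curve under a linear map
  $\mathbb A^n\to\mathbb A^{n-j+1}$.  Then~$Y$ has $O(T^{j-1+\eps})$
  integer points with $|x|\leqslant T$.  The implied constant depends
  only on~$n$, $d$, and~$\eps$.
\end{theorem}

\begin{lemma}
  Uniformly in $k_1$ and~$k_2$, we have
  $r(k_1,k_2)\ll T^{n-3+\eps}$.
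\end{lemma}

\begin{proof}
  We may assume $0<k_1\ll T^2$.  Choose real linear coordinates~$z_i$,
  with algebraic coefficients, in which $Q_1=\sum z_i^2$ and
  $Q_2=\sum\lambda_iz_i^2$.  The numbers $\lambda_1,\dots,\lambda_n$
  are not all equal.  Put $\lambda_0=k_2/k_1$.  Let~$Y$ be the variety
  $Q_1=k_1$, $Q_2=k_2$.  For every~$\lambda$, its points satisfy
  \begin{equation} \label{member}
    \sum_{i=1}^n(\lambda_i-\lambda)z_i^2=(\lambda_0-\lambda)k_1.
  \end{equation}
  There are three cases.

  First, suppose some~$\lambda$ occurs at least $n-1$ times in the
  list $\lambda_0,\dots,\lambda_n$.  Then~\eqref{member} has at most
  two non-zero terms, at least one of them on the left.  Its real
  solutions lie in two affine hyperplanes.  By fixing $n-3$ of the
  standard coordinates, we cover the points to be counted by
  $O(T^{n-3})$ affine planes.  It suffices to show that each plane
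  contains $O(T^\eps)$ integer points with $Q_1=k_1$.

  If a plane contains three such points, they are not collinear.  Use
  them to define affine coordinates on the plane.  The coordinates of
  its integer points have a common denominator of size $O(T^2)$.
  After we complete squares and clear denominators, the equation
  $Q_1=k_1$ becomes $a^2+gb^2=l$ in integer unknowns $a,b$, where $g$
  and~$l$ are positive integers of size $T^{O(1)}$.  The field
  $\Q(\sqrt{-g})$ has at most six units, and it has no more ideals of
  norm~$l$ than~$l$ has divisors.  So there are $O(T^\eps)$ solutions.

  In the other two cases, no number occurs $n-1$ times in the list.
  Suppose $n=3$.  Then $\lambda_0,\dots,\lambda_3$ are distinct.  For
  $\lambda=\lambda_3$, the right side of~\eqref{member} is non-zero,
  and the left side is a product of two independent linear forms in
  $z_1,z_2$ over a fixed number field.  The divisor bound leaves
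  $O(T^\eps)$ possibilities for $(z_1,z_2)$.  Each determines~$z_3$ up
  to sign.

  Finally, suppose $n\geqslant4$.  Number the coordinates so that
  $\lambda_1\ne\lambda_2$.  Taking $\lambda=\lambda_2$ and
  $\lambda=\lambda_1$ in~\eqref{member}, we can define~$Y$ by
  $z_1^2=G_1$ and $z_2^2=G_2$, where
  \begin{align*}
    (\lambda_1-\lambda_2)\,G_1&=(\lambda_0-\lambda_2)k_1
    -\sum_{i\geqslant3}(\lambda_i-\lambda_2)z_i^2,\\
    (\lambda_2-\lambda_1)\,G_2&=(\lambda_0-\lambda_1)k_1
    -\sum_{i\geqslant3}(\lambda_i-\lambda_1)z_i^2.
  \end{align*}
  Neither $\lambda_1$ nor~$\lambda_2$ occurs $n-1$ times in the list,
  so each of $G_1,G_2$ has at least two non-zero terms.  Each is
  therefore a squarefree quadratic polynomial.  They are not
  proportional, since that would force the $n-1$ numbers
  $\lambda_0,\lambda_3,\dots,\lambda_n$ to coincide.  Hence none of
  $G_1$, $G_2$, $G_1G_2$ is a square in $\C(z_3,\dots,z_n)$.

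  The coordinate ring of~$Y$ over~$\C$ is free over
  $\C[z_3,\dots,z_n]$ on the basis $1,z_1,z_2,z_1z_2$.  By what we
  have just shown, it embeds in a biquadratic field extension of
  $\C(z_3,\dots,z_n)$.  So~$Y$ is geometrically irreducible of
  dimension $n-2$.  Its degree is at most~$4$ by B\'ezout's theorem,
  and at least~$4$ because the projection to $(z_3,\dots,z_n)$ has
  degree~$4$.  The basis also shows that no non-zero linear form
  vanishes on~$Y$.

  If~$Y$ were the preimage of a curve in~$\mathbb A^3$, it would be
  invariant under translation along a line $\C v$.  Then $Q_1(x+tv)$
  would be constant in~$t$ for each $x\in Y$.  Its coefficient of~$t$
  would be a non-zero linear form in~$x$ vanishing on~$Y$, which is
  impossible.  Theorem~\ref{thmver} now gives the bound.
\end{proof}

\subsection{Pairs of Points on a Fiber} \label{subsec:pairs}

Let $\langle\,,\rangle_1$ and $\langle\,,\rangle_2$ be the bilinear
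forms of $Q_1$ and~$Q_2$.  Define the rational operator~$H$ by
$\langle x,y\rangle_2=\langle xH,y\rangle_1$.  It is self-adjoint for
the definite form~$Q_1$, so~$\Q^n$ is a $Q_1$-orthogonal sum of
irreducible $H$-invariant subspaces.  Identify each summand with a
number field $K_i=\Q(\tau_i)$ on which~$H$ acts as multiplication
by~$\tau_i$.  Self-adjointness gives $\langle x,y\rangle_1=\langle
xy,1\rangle_1$ on~$K_i$.  So there are non-zero $c_i\in K_i$ with
\[
\langle x,y\rangle_1=\sum_i\Tr(c_ix_iy_i),\qquad
\langle x,y\rangle_2=\sum_i\Tr(c_i\tau_ix_iy_i),
\]
where $x_i$ and~$y_i$ now denote components in~$K_i$.  Let~$\mathcal
S$ be the finite group of maps that act by a sign on each~$K_i$.

\begin{lemma}
  Assume~\eqref{ranktwo}.  There are $O(T^{2n-4+\eps})$ pairs
  $x,x'\in\Z^n$ with $|x|,|x'|\leqslant T$ such that $Q_1(x)=Q_1(x')$,
  $Q_2(x)=Q_2(x')$, and $x'\notin x\mathcal S$.
\end{lemma}

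\begin{proof}
  Put $d=x-x'$, $s=x+x'$, and $y_i=d_is_i$.  The vector $(y_i)$ lies
  in a fixed lattice and has size $O(T^2)$.  The two equations become
  \[
  \sum_i\Tr(c_iy_i)=0,\qquad\sum_i\Tr(c_i\tau_iy_i)=0.
  \]
  The set $\mathcal I=\{i\mid y_i\ne0\}$ is non-empty, because
  $x'\notin x\mathcal S$.  Fix~$\mathcal I$.  Let~$n'$ be the
  dimension of $\bigoplus_{i\in\mathcal I}K_i$, and let $j\in\{1,2\}$
  be the rank of the two equations on this space.

  There are $O(T^{2(n'-j)})$ choices for $(y_i)$.  For $i\in\mathcal
  I$, the divisor bound leaves $O(T^\eps)$ choices for $(d_i,s_i)$.
  For each other~$i$, one of $d_i,s_i$ is zero, and these components
  offer $O(T^{n-n'})$ choices in all.  The total is
  $O(T^{n+n'-2j+\eps})$.  This is enough when $j=2$.  When $j=1$, the
  non-degeneracy of the trace shows that the~$\tau_i$ for
  $i\in\mathcal I$ all equal one rational number.
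  Then~\eqref{ranktwo} gives $n'\leqslant n-2$, which is again enough.
\end{proof}

\subsection{Proof of the Upper Bounds} \label{subsec:upper}

We let~$\eps$ change from line to line.  The sum of all the
$r(k_1,k_2)$ is $O(T^n)$.  So~\eqref{moment} and the Lemma of
Section~\ref{subsec:fiber} give
\[
N_L(X)\ll T^{(n-1)(n-3)+n+\eps}=T^{n^2-3n+3+\eps}.
\]
As $T\asymp X^{1/n}$, this is the upper bound in~(a).

For~(b), we have~\eqref{ranktwo}.  Let $n\geqslant4$.  The pairs with
$x'\in x\mathcal S$ number $O(T^n)$, and $n\leqslant2n-4$.  By the
Lemma of Section~\ref{subsec:pairs}, $\sum r(k_1,k_2)^2\ll
T^{2n-4+\eps}$.  Hence
\begin{equation} \label{third}
  N_L(X)\ll T^{(n-2)(n-3)+2n-4+\eps}=T^{n^2-3n+2+\eps}.
\end{equation}

Let $n=3$.  Here we must use the independence of the rows of a frame.
The group~$\mathcal S$ has order at most~$8$.  Let $\mathcal S_0$ be
the subgroup that preserves~$Q$.  If it had order~$8$, the~$K_i$ would
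be three $Q$-orthogonal lines, and~(ii) would hold.  So~$\mathcal S_0$
has order at most~$4$.  Since it contains~$-1$, each of its orbits
lies in a plane.  Every frame therefore has a row $b_j\notin
b_1\mathcal S_0$.

If $b_j\notin b_1\mathcal S$, the last Lemma allows $O(T^{2+\eps})$
choices for $(b_1,b_j)$.  Otherwise $b_j=b_1g$ with $g\in\mathcal
S-\mathcal S_0$.  Then~$b_1$ is a zero of the non-zero polynomial
$Q(xg)-Q(x)$, which allows $O(T^2)$ choices.  In both cases, the Lemma
of Section~\ref{subsec:fiber} leaves $O(T^\eps)$ choices for the
remaining row.  Thus $N_L(X)\ll T^{2+\eps}$, completing the proof
of~(b).

\subsection{Proof of the Lower Bounds} \label{subsec:lower}

Each sublattice has boundedly many frames, so it is enough to
construct many frames.  We use the following count twice.  Take an
arithmetic lattice of rank $n-1$ and a fixed small ball in its real
span, and dilate the ball by~$T$.  It then contains $\gg T^{n-1}$
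lattice vectors, with $O(T^2)$ distinct lengths.  By H\"older's
inequality, the number of $n$-tuples of these vectors having a common
length is
\begin{equation} \label{tuples}
  \gg T^{n(n-1)}/T^{2(n-1)}=T^{n^2-3n+2}.
\end{equation}

Suppose~(i) holds, and let $f\in\Z^n$ span the line.  Choose a
$Q$-orthonormal basis of~$\R^n$ whose sum points along~$f$.  Its
members have the form $u_i+tf$, with a common $t>0$ and with vectors
$u_i\in U\otimes\R$ of equal length.  For $i>1$, a reflection of
$U\otimes\R$ carries $u_1$ to~$u_i$.  Since $Q|_U$ is a multiple of a
rational form, the reflection in a rational vector preserves~$U$.  By
approximation, we obtain isometries $g_1=1,g_2,\dots,g_n$ of~$U$ with
$u_1g_i$ as close to~$u_i$ as we please.  Fix a lattice $L'\subset U$
of rank $n-1$ with $L'g_i\subset\Z^n$ for all~$i$.

Take $v_1,\dots,v_n\in L'$ of equal length, with each $v_i/T$ in a
small ball around~$u_1$.  Take an integer~$y$ with $y/T$ in a small
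interval around~$t$.  The integer vectors
\[
b_i=v_ig_i+yf
\]
have equal length, and their shape is close to the identity.  By the
Proposition and~\eqref{frame}, they form a frame of type~$\Z^n$ and
index $O(T^n)$.  By~\eqref{tuples}, we have made $\gg T^{n^2-3n+3}$
distinct frames, as required for~(a).

Suppose~(ii) holds, with orthogonal basis $f_1,f_2,f_3\in\Z^3$.
Choose positive integers~$y_i$ with $T^2\leqslant
Q(y_if_i)\leqslant\frac65T^2$, and form the body-centered lattice
\[
M=\Bigl\{\,\sum a_iy_if_i\Bigm| a_i\in\Z,\
a_1\equiv a_2\equiv a_3\bmod2\Bigr\}.
\]
Among its vectors with odd~$a_i$, the shortest are the eight with
$a_i=\pm1$, where $Q\leqslant\frac{18}5T^2$.  The non-zero vectors
with even~$a_i$ have $Q\geqslant4T^2$.  So~$M$ is well rounded, of
index $O(T^3)$.  It determines the~$y_i$, and there are $\gg T^3$
choices for them.  This finishes~(a).

For~(c), take $Q=x_1^2+\dots+x_n^2+\beta x_1x_2$ with $\beta\in(0,1)$
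irrational.  The forms $Q_1=\sum x_i^2$ and $Q_2=x_1x_2$
satisfy~\eqref{ranktwo}, so~\eqref{third} holds.  On the hyperplanes
$x_1=0$ and $x_2=0$ we have $Q=Q_1$.  Take integer vectors
$v_1,\dots,v_n$ of equal length in the first hyperplane, with each
$v_i/T$ in a small ball around~$e_2$.  Let~$b_i$ be~$v_i$ with its
second and $i$-th coordinates exchanged.  Each~$b_i$ lies in one of
the two hyperplanes, so the~$b_i$ have equal length.  Their shape is
close to the matrix of~$Q$, whose least eigenvalue is $1-\beta/2>1/2$.
They therefore form a frame, and~\eqref{tuples} gives $N_L(X)\gg
X^{n-3+2/n}$.  This completes the proof of Theorem~\ref{thmgap}. \qed


\section{Some Examples in Ranks Three and Four}
\label{sec:ex}

Table~\ref{tab:ex} lists the abscissas of a few lattices.  In the
fourth row, the pencil spanned by $x^2+2y^2+z^2$ and~$xy$ has
irrational eigenvalues, so there is no orthogonal rational basis and
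Theorem~\ref{thmgap}(b) applies.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|c|}
  \hline
  $n$ & $Q$ & $s_0(L)$ \\
  \hline
  \hline
  $3$ & $x^2+y^2+z^2$ & $5/3$ \\
  $3$ & $x^2+y^2+\sqrt2\,z^2$ & $1$ \\
  $3$ & $x^2+\sqrt2\,y^2+\sqrt3\,z^2$ & $1$ \\
  $3$ & $x^2+2y^2+z^2+\beta xy$ & $\leqslant2/3$ \\
  \hline
  $4$ & $x^2+y^2+z^2+w^2$ & $5/2$ \\
  $4$ & $x^2+y^2+z^2+\sqrt2\,w^2$ & $7/4$ \\
  $4$ & $x^2+y^2+z^2+w^2+\beta xy$ & $3/2$ \\
  \hline
\end{tabular}
\end{center}
\caption{Abscissas of convergence, with $\beta\in(0,1)$ irrational.}
\label{tab:ex}
\end{table}

We close by making the constant explicit for the cubic lattice.  Since
$\gamma_3^{3/2}=\sqrt2$, the only type is $\Lambda=\Z^3$.  Write
$a,b,c$ for the off-diagonal entries of~$Z$.  By Minkowski's reduction
conditions for ternary forms, $C_{\Z^3}$ is given by
\[
|a|,|b|,|c|\leqslant\tfrac12,\qquad 1\pm a\pm b\pm c\geqslant0,
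\]
where the number of minus signs is even.

By the Chinese remainder theorem, $\sigma_{\Z^3}$ is the product over
the primes~$\ell$ of $\sigma_\ell=\int_{\Z_\ell}d_\ell(k)^3\,dk$,
where~$d_\ell$ is the classical local density for sums of three
squares.  For $\ell=2$, this density is $3/2$ when $k\equiv1,2\bmod4$,
is~$1$ when $k\equiv3\bmod8$, is~$0$ when $k\equiv7\bmod8$, and
satisfies $d_2(4k)=d_2(k)/2$.  This gives $\sigma_2=58/31$.  For
odd~$\ell$, put $t=1/\ell$ and let~$u$ be a unit.  Then
$d_\ell(\ell^{2j}u)$ is $1+t$ or $1+t-2t^{j+1}$, according as~$-u$ is
a square or not, and $d_\ell(\ell^{2j+1}u)=(1+t)(1-t^{j+1})$.  Summing
over~$j$ gives
\[
\sigma_\ell=1+3t^2-\frac{t^3(3+2t^2+2t^3)}{1+t+t^2+t^3+t^4}.
\]
With $\omega_3=2\pi^2$ and $D=5$, Theorem~\ref{thmarith} becomes
\[
N_{\Z^3}(X)\sim\frac{\pi^2}{60}\,\Bigl(\prod_\ell\sigma_\ell\Bigr)
\Bigl(\int_{C_{\Z^3}}\frac{da\,db\,dc}{(1-a^2-b^2-c^2+2abc)^{4/3}}\Bigr)
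X^{5/3}.
\]


\end{document}
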